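\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sumsets of sets of lengths and direct powers]{Sumsets of sets of lengths \\ and direct powers of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with class group $G$ and with prime divisors in all classes. The sets of lengths of the direct power $H^n$ are the sums of $n$ sets of lengths of $H$. Geroldinger and Schmid found the groups $G$ for which the system $\mathcal L(H)$ of sets of lengths is closed under set addition. We find the groups for which $\mathcal L(H^n)$ is closed under set addition for some $n$. Exactly four further groups appear, the elementary $2$-groups of rank $4$, $5$, $6$, and $7$. For every remaining group there is a set of lengths $L$ such that the number of sets of lengths needed to represent the $k$-fold sumset of $L$ grows linearly with $k$.
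\end{abstract}

\maketitle

\section{Introduction and Main Result} \label{1}

All monoids in this paper are commutative and cancellative. Let $H$ be a monoid in which every non-unit is a product of atoms. The set of lengths $\mathsf L(a)$ of a non-unit $a$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\mathsf L(a)=\{0\}$ for units $a$. The system of sets of lengths $\mathcal L(H)=\{\mathsf L(a)\mid a\in H\}$ is called {\it additively closed} if it contains the sumset of any two of its members. Sumsets describe the arithmetic of direct products. For the $n$-fold product $H^n=H\times\ldots\times H$ we have
\[
\mathcal L(H^n)=\{L_1+\ldots+L_n\mid L_1,\ldots,L_n\in\mathcal L(H)\},
\]
and hence there is a chain
\begin{equation}\label{chain}
\mathcal L(H)\subset\mathcal L(H^2)\subset\mathcal L(H^3)\subset\ldots\,.
\end{equation}
The system $\mathcal L(H^n)$ is additively closed if and only if it equals $\mathcal L(H^{n+1})$, and then the chain is constant from its $n$th term on.

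Suppose that $H$ is a Krull monoid with class group $G$ and with prime divisors in all classes. Geroldinger and Schmid \cite[Theorem 1.1]{GS} proved that $\mathcal L(H)$ is additively closed precisely when $G$ is infinite or isomorphic to a subgroup of $C_4$, $C_2^3$, or $C_3^2$. The cyclic case is due to Baeth and Geroldinger \cite[Proposition 6.14]{BG}, and the resulting semigroups are studied in \cite[Theorem 6.2]{GZ20}. A later result of Geroldinger and Zhong \cite{GZ22} implies that, for finite $G$, the union of \eqref{chain} is a finitely generated semigroup. This does not tell whether the union is reached after finitely many steps, and as far as we know only the first step has been studied. Our main result answers this question for all class groups.

\begin{theorem}\label{1.1}
Let $H$ be a Krull monoid with class group $G$ and with prime divisors in all classes. There is an $n\in\N$ for which $\mathcal L(H^n)$ is additively closed if and only if one of the following holds{\rm\,:}
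\begin{enumerate}
\item[(a)] $G\cong C_m$ with $m\le4$.
\item[(b)] $G\cong C_2^r$ with $r\le7$.
\item[(c)] $G\cong C_3^r$ with $r\le2$.
\item[(d)] $|G|=\infty$.
\end{enumerate}
For every other group there are $L\in\mathcal L(H)$ and $c>0$ such that the $k$-fold sumset $kL$ does not lie in $\mathcal L(H^n)$ whenever $n<ck$.
\end{theorem}

Since $kL\in\mathcal L(H^k)$, the linear order of growth is best possible. We also obtain a sharper form of the theorem of Geroldinger and Schmid for $H$ itself.

\begin{corollary}\label{1.2}
Let $H$ be as in Theorem \ref{1.1}. If $\mathcal L(H)$ is not additively closed, then there is an $L\in\mathcal L(H)$ such that $kL\notin\mathcal L(H)$ for every $k\ge2$.
\end{corollary}

The proof rests on a criterion which holds for every Krull monoid with finite class group, however the prime divisors are distributed (Proposition \ref{crit}). With this criterion, the sets used in \cite{GS} settle all groups that are not elementary $2$-groups. The main work is to locate the threshold between $C_2^7$ and $C_2^8$. We do not determine the least admissible $n$ for the four new groups. Section \ref{2} provides background and an application, and Section \ref{3} contains the proofs.

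\section{Context and applications} \label{2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Let $L\subset\N_0$ be finite and nonempty. The {\it distances} of $L$ are the differences of consecutive elements, and $\rho(L)=\max L/\min L$ is its {\it elasticity} (if $0\notin L$). We denote by
\[
S_-(L)\quad\text{and}\quad S_+(L)
\]
the submonoids of $(\N_0,+)$ generated by $L-\min L$ and by $\max L-L$, respectively.

Let $G$ be an additive abelian group and $G_0\subset G$. A {\it sequence} over $G_0$ is an element $S$ of the free abelian monoid with basis $G_0$. It has a length $|S|$, a support $\supp(S)$, and a sum $\sigma(S)$. The sequences with sum zero form a Krull monoid $\mathcal B(G_0)$, whose atoms are the minimal zero-sum sequences, and we put $\mathcal L(G_0)=\mathcal L(\mathcal B(G_0))$. For the theory of Krull monoids we refer to \cite{GHK}.

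\begin{proposition}\label{2.1}
If $H$ is a Krull monoid and $G_0$ is the set of classes containing prime divisors, then $\mathcal L(H^n)=\mathcal L(\mathcal B(G_0)^n)$ for all $n\in\N$.
\end{proposition}

\begin{proof}
The case $n=1$ follows from \cite[Theorem 3.4.10]{GHK}, and it implies the general case.
\end{proof}

The monoid $H^n$ is Krull with class group $G^n$, but its prime divisors lie in classes with at most one nonzero coordinate. So \cite[Theorem 1.1]{GS} does not apply to it. Direct powers also govern the arithmetic of the semigroup $T_n(R)$ of upper triangular $n\times n$ matrices with nonzero determinant over a domain $R$. The next statement complements \cite[Proposition 2.2]{GS}, and it applies to all rings of integers of number fields.

\begin{proposition}\label{2.2}
Let $R$ be a Krull domain with class group $G$ and with prime divisors in all classes. If $G$ is listed in Theorem \ref{1.1}, then $\mathcal L(T_n(R))$ is independent of $n$ for large $n$. Otherwise $\mathcal L(T_n(R))\subsetneq\mathcal L(T_{n+1}(R))$ for all $n$, so that the sets of lengths determine the size of the matrices.
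\end{proposition}

\begin{proof}
By \cite[Theorem 4.2]{BBG} we have $\mathcal L(T_n(R))=\mathcal L(H^n)$ for $H=R\setminus\{0\}$. Now apply Theorem \ref{1.1}.
\end{proof}

\section{Proof of Theorem \ref{1.1}} \label{3}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, and let $\emptyset\ne G_0\subset G$. The Davenport constant $\mathsf D(G)$ is the maximal length of an atom of $\mathcal B(G)$, and $\rho(L)\le\mathsf D(G)/2$ for $\{0\}\ne L\in\mathcal L(G)$. We write $\Delta(G_0)$ for the set of all distances of members of $\mathcal L(G_0)$, and
\[
\Delta^*(G)=\{\min\Delta(G_1)\mid G_1\subset G,\ \Delta(G_1)\ne\emptyset\}.
\]
For $g\in G_0$ and $y\in\N_0$ we have $\{y\}=\mathsf L(g^{y\ord(g)})\in\mathcal L(G_0)$. A factorization is called {\it shortest} or {\it longest} according to its number of atoms.

\smallskip
\noindent
{\bf Controlled sets.} Let $L\in\mathcal L(G_0)$ with $|L|\ge2$. We say that $A\in\mathcal B(G_0)\setminus\{1\}$ {\it controls} $L$ if there are $\alpha,\beta\in\mathsf L(A)$ with $\beta/\alpha\ge\rho(L)$ and
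\begin{equation}\label{control}
\mathsf L(A^j)\subset\big(j\alpha+S_-(L)\big)\cap\big(j\beta-S_+(L)\big)\quad\text{for all }j\in\N.
\end{equation}
Then $j\alpha$ and $j\beta$ are the minimum and the maximum of $\mathsf L(A^j)$. Deleting the zeros of $A$ preserves this property, so we may always assume that $0\nmid A$. Singletons count as controlled.

We need the following known results.

\begin{proposition}\label{known}~
\begin{enumerate}
\item If $L\subset\N_0$ is finite and nonempty, then $kL=(k\min L+S_-(L))\cap(k\max L-S_+(L))$ for all sufficiently large $k$.
\item There are finitely many sets in $\mathcal L(G_0)$ such that every member of $\mathcal L(G_0)$ is a sum of copies of them.
\item $\{2,j\}\in\mathcal L(G)$ for all $j\in[3,\max\{n_r,\,1+\sum_{i=1}^r\lfloor n_i/2\rfloor\}]$.
\item If $|G|\ge3$ and exactly $q$ of the $n_i$ equal $n_r$, then
\[
\Delta^*(G)\subset[1,\max\{r-1,\lfloor n_r/2\rfloor-1\}]\cup[\max\{1,n_r-q-1\},n_r-2].
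\]
\end{enumerate}
\end{proposition}

\begin{proof}
Statement 1 is Nathanson's theorem \cite{Na}, in the form of \cite[Theorem 1]{GrSh}. Statement 2 follows by iterating \cite[Proposition 3.3]{GZ22}. For 3 see \cite[Theorem 6.6.2]{GHK}, and for 4 see \cite[Theorem 1.1]{Zh}.
\end{proof}

The idea of the proof is the following. For large $k$, the set $kL$ is determined by its extremal elements and by $S_\pm(L)$. So a power of a controlling sequence can replace all but boundedly many summands of $kL$. The next proposition shows that there is no other way to save that many summands. Afterwards we look for uncontrolled sets, first in some special groups, then in elementary $2$-groups, and finally in the generic case.

\begin{proposition}\label{crit}
Let $H=\mathcal B(G_0)$ and $L\in\mathcal L(H)$.
\begin{enumerate}
\item If $L$ is controlled, then there is an $n$ with $kL\in\mathcal L(H^n)$ for all $k\in\N$.
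\item If $L$ is not controlled, then there is a $c>0$ such that $kL\in\mathcal L(H^n)$ implies $n\ge ck$.
\item Some $\mathcal L(H^n)$ is additively closed if and only if all sets in $\mathcal L(H)$ are controlled.
\end{enumerate}
\end{proposition}

\begin{proof}
In 1 and 2 we may assume that $|L|\ge2$. Put $a=\min L$, $s=\max L-a$, $L_0=L-a$, and $S_\pm=S_\pm(L)$.

1. Let $A,\alpha,\beta$ be as in \eqref{control} and $\tau=\beta-\alpha$, so that $\tau a\ge s\alpha$. Choose $F\in\N$ such that $S_-\cap S_+$ contains all multiples of $\gcd L_0$ that are at least $F$. Choose $k_0$ such that $k_0s\ge2F+\tau$ and $kL_0=S_-\cap(ks-S_+)$ for all $k\ge k_0$. For $j\in\N$ let $X=\mathsf L(A^{js})-js\alpha$ and $N=js\tau$. Then $X\subset S_-\cap(N-S_+)$, and $X$ contains all multiples of $\tau$ in $[0,N]$. We claim that
\[
kL_0+X=(k+j\tau)L_0\quad\text{for all }k\ge k_0.
\]
The right-hand side equals $S_-\cap(ks+N-S_+)$, so it contains the left-hand side. Let $z$ lie in the right-hand side. If $z\le ks-F$, then $z\in kL_0$. If $z\ge N+F$, then $z-N\in kL_0$. Otherwise $[z-ks+F,z-F]\subset[0,N]$ contains some $x\in X$, and $z-x\in kL_0$. This proves the claim, and hence
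\[
(k+j\tau)L=kL+\mathsf L(A^{js})+\{j(\tau a-s\alpha)\}.
\]
Letting $k$ run through $[k_0,k_0+\tau-1]$, we see that $n=k_0+\tau+1$ works.

2. As in \cite{GZ22}, we use the monoid of all pairs $(x,y)$ of factorizations of a common element of $H$. By Gordan's lemma it has finitely many nontrivial generators $(x_i,y_i)$. Let $A_i$ be the sequence factored by $x_i$ and $y_i$, and put $w_i=a|y_i|-(a+s)|x_i|$. If $w_i\ge0$, then, since $A_i$ does not control $L$, the inclusion in \eqref{control} with $(A,\alpha,\beta)=(A_i,|x_i|,|y_i|)$ fails for some $j=M_i$.

Let $kL=\mathsf L(B_1)+\ldots+\mathsf L(B_n)$. For each $\nu$, take a pair consisting of a shortest and a longest factorization of $B_\nu$, and write it as a product of generators. Suppose that a generator with $w_i\ge0$ occurs at least $M_i$ times in one of these products. Then for every $\ell\in\mathsf L(A_i^{M_i})$ the set $kL$ contains $ka+\ell-M_i|x_i|$ and $k(a+s)+\ell-M_i|y_i|$. This contradicts the choice of $M_i$. So the total multiplicities $m_i$ of the generators satisfy $m_i\le nM_i$ whenever $w_i\ge0$. Since $\sum m_i|x_i|=ka$ and $\sum m_i|y_i|=k(a+s)$, we have $\sum m_iw_i=0$. Therefore
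\[
\sum_{w_i<0}m_i\le\sum_{w_i\ge0}m_iw_i\le n\sum_{w_i\ge0}M_iw_i.
\]
Thus $ka=\sum m_i|x_i|$ is at most a constant multiple of $n$.

3. If $\mathcal L(H^n)$ is additively closed, then all sets are controlled by 2. Conversely, let $L_1,\ldots,L_t$ be as in Proposition \ref{known}.2. Every sum of sets of lengths has the form $k_1L_1+\ldots+k_tL_t$. If the $L_i$ are controlled, then by 1 all these sums lie in one system $\mathcal L(H^n)$.
\end{proof}

\begin{lemma}\label{special}
If $G$ is $C_2\oplus C_4$, $C_5^2$, or $C_3^r$ with $r\ge3$, then $\mathcal L(G)$ contains an uncontrolled set.
\end{lemma}

\begin{proof}
We adapt the proofs of \cite[Lemmas 3.3 and 3.4, Proposition 3.12]{GS}, where the following facts can be found. In the three cases, $\mathcal L(G)$ contains
\[
L=\{2,4,5\},\qquad L=\{2,5,8,9\},\qquad L=[2,r+2]\cup\{2r+1\},
\]
respectively, and $\max L=\mathsf D(G)$. For a suitable basis $(e_1,e_2)$, an atom $W$ of length $\mathsf D(G)$ equals $e_2^3e_1(e_1+e_2)$ with $\ord(e_2)=4$ in the first case, and $e_1^4\prod_{i=1}^5(a_ie_1+e_2)$ in the second case.

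In both cases $3\in\mathsf L(W^2)$. Indeed, in the first case $W^2=(e_2^4)(e_1^2)(e_2^2(e_1+e_2)^2)$. In the second case, removing $e_1^5$ from $W^2$ leaves $13>\mathsf D(G)$ terms, and each atom among them uses at least five of the ten terms outside $\langle e_1\rangle$.

Suppose that $A$ controls $L$ and $0\nmid A$. Then $2\beta\le|A|\le\alpha\mathsf D(G)\le2\beta$. So $A$ is a product of $\alpha$ atoms of length $\mathsf D(G)$, and also of $\beta$ atoms of the form $g(-g)$. In the first two cases we get $2\alpha+1\in\mathsf L(A^2)$, although $1\notin S_-(L)$. In the third case, $(g(-g))^3=g^3(-g)^3$ gives $3\beta-1\in\mathsf L(A^3)$, although $1\notin S_+(L)$.
\end{proof}

We turn to the central case.

\begin{proposition}\label{el2}
Let $G=C_2^r$ with $r\ge4$. All sets in $\mathcal L(G)$ are controlled if and only if $r\le7$.
\end{proposition}

The proof requires several lemmas, in all of which $G=C_2^r$ is viewed as a vector space over $\F_2$. We identify squarefree sequences with subsets of $G$, and $\triangle$ denotes symmetric difference. Apart from $0$, the atoms are the {\it pairs} $x^2$ and the {\it circuits}, that is, the minimal linearly dependent subsets of $G\setminus\{0\}$. A circuit is a {\it triangle} if it has three elements, and {\it spanning} if it has $r+1=\mathsf D(G)$ elements.

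We will often use the following exchange, taken from \cite[Lemma 3.9]{GS}. Let $U,V$ be circuits and let $v\in V\setminus U$ lie in $\langle U\rangle$. Then $v=\sigma(I)$ for some $I\subset U$ with $2\le|I|\le|U|/2$, and
\begin{equation}\label{exch}
UV=(vI^{-1}U)\,(v^{-1}IV).
\end{equation}
The first factor is a circuit. In a factorization of the second factor every atom uses a term of $I$, so there are at most $|I|$ atoms.

\begin{lemma}\label{good}
A set $L\in\mathcal L(G)$ with $|L|\ge2$ is controlled if and only if there is a
\begin{equation}\label{d}
d\in[1,r-1]\cap S_-(L)\cap S_+(L)\quad\text{with}\quad\rho(L)\le1+d/2.
\end{equation}
\end{lemma}

\begin{proof}
Given $d$, let $U$ be a circuit with $d+2$ elements. Then $\mathsf L(U^{2j})=\{2j+id\mid i\in[0,j]\}$, so $U^2$ controls $L$. Conversely, let $A$ control $L$, where $0\nmid A$, and let $U$ be an atom of maximal length in a shortest factorization of $A$. Then $|U|/2\ge\beta/\alpha\ge\rho(L)>1$. Put $d=|U|-2$. Splitting $U^2$ into pairs gives $2\alpha+d\in\mathsf L(A^2)$. The factorization of $A^2$ into pairs is longest, and merging $|U|$ of these pairs into $U^2$ gives $2\beta-d\in\mathsf L(A^2)$.
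\end{proof}

\begin{lemma}\label{eight}
If $r\ge8$, then $L=\{4,r,2r-4,2r-3\}$ lies in $\mathcal L(G)$ and is not controlled.
\end{lemma}

\begin{proof}
Let $K\cup\{x,y,z\}$ be a basis of $G$ with $|K|=r-3$, let $e=\sigma(K)$, and let $B=K^4T$, where
\[
T=\{x,\ x+e\}\cup\{y,\ y+e\}\cup\{z,\ z+e\}\cup\{x+y+e,\ y+z+e,\ z+x+e\}.
\]
An atom dividing $B$ is a pair over $K$, a circuit in $T$, or a set $K\cup J$ with $J\subset T$ independent and $\sigma(J)=e$. Here $2\le|J|\le4$. A factorization contains $4$, $2$, or $0$ atoms of the last kind.

Four such atoms use at least eight of the nine elements of $T$, hence all of them, and the length is $4$. Two such atoms leave between one and five elements of $T$. These form one circuit, and the length is $2+(r-3)+1=r$. The displayed partition of $T$ shows that both cases occur. Without such atoms the lengths are $2(r-3)+\mathsf L(T)$. Now $\mathsf L(T)=\{2,3\}$, since the first two displayed sets form a circuit, the last two form a circuit, and
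\[
T=\{x,y+e,x+y+e\}\cup\{y,z+e,y+z+e\}\cup\{z,x+e,z+x+e\}.
\]
Thus $\mathsf L(B)=L$. As $2(r-4)\ge r$, the only element of $S_-(L)\cap[1,r-1]$ is $d=r-4$. But $\rho(L)=(2r-3)/4>1+d/2$.
\end{proof}

Let $B\in\mathcal B(G\setminus\{0\})$ and $m=\max\mathsf L(B)$. We write $S_\pm=S_\pm(\mathsf L(B))$ and $\delta=|B|-2m$. Let $P$ be the set of elements occurring at least twice in $B$, and $O$ the set of elements of odd multiplicity. For a zero-sum subsequence $Z$ of $B$ we put
\[
\kappa(Z)=m-\max\mathsf L(Z)-\max\mathsf L(Z^{-1}B)\in S_+.
\]

\begin{lemma}\label{kappa}~
\begin{enumerate}
\item Number the terms of $B$, so that subsequences become sets of indices. If $Z$ has sum zero and $C$ is an atom, then $\kappa(Z\triangle C)\le\kappa(Z)+|C|-2$.
\item Some longest factorization of $B$ consists of pairs and of circuits partitioning $O$. In particular, $|O|\le3\delta$, and $|C|-2\in S_+$ for every circuit $C\subset P$.
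\item If $\dim\langle P\rangle\ge r-1$ and some factorization of $B$ has more than $\delta$ atoms of odd length, then $S_+\cap[1,r-1]$ contains an odd number.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take longest factorizations of $Z$ and of its complement, and let $Y$ be the union of those $j\le|C|$ atoms in them which meet $C$. If $j=1$, then $Y=C$, and we move this atom to the other side. If $j\ge2$, then $Y\cap(Z\triangle C)$ and $Y\setminus(Z\triangle C)$ are nonempty and have sum zero. Factoring them in place of the $j$ atoms, we lose at most $j-2$ atoms.

2. By 1, $\kappa$ vanishes on products of pairs (compare \cite[Lemma 4.2]{GSZ}), and in particular on $O^{-1}B$. This gives the factorization. We have $\delta=\sum(|V|-2)\ge|O|/3$, where $V$ runs through its circuits. For the last claim, merge the pairs $x^2$ with $x\in C$ into $C^2$.

3. Assume the contrary. By 2, all circuits in $P$ have even size. So there is a linear form $\varphi\colon G\to\F_2$ which equals $1$ on $P$. Let $E\subset P$ be a basis of $\langle P\rangle$, and let $V$ be a circuit of the factorization in 2. Since $\dim\langle V\rangle\ge2$, there is a minimal nonempty $I\subset E$ with $\sigma(I)\in\langle V\rangle$. Write $V=V'V''$ with $\sigma(V')=\sigma(V'')=\sigma(I)$. By minimality, $V'I$ and $V''I$ are atoms. Their product is $V\prod_{x\in I}x^2$, so $|I|-1\in S_+$. Hence $|I|$ is odd, and each of $V'$ and $V''$ contains an element outside $\ker\varphi$. Summing over $V$, we see that at most $\sum(|V|-2)=\delta$ terms of $B$ lie in $\ker\varphi$. But every atom of odd length has a term in $\ker\varphi$, a contradiction.
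\end{proof}

\begin{lemma}\label{two}
If $r\in\{4,6\}$ and $U,V$ are spanning circuits, then $\mathsf L(UV)$ contains an odd number.
\end{lemma}

\begin{proof}
If $U=V$, then $r+1\in\mathsf L(UV)$. Let $U\ne V$ and suppose that $3\notin\mathsf L(UV)$. The second factor in \eqref{exch} is too long to be an atom, so it is a product of at least three atoms, and $|I|\ge3$. Hence $r=6$, and by symmetry $U\cup V$ contains no triangle. Put $K=U\cap V$ and $s=7-|K|\ge2$.

For each $v\in V\setminus U$ we have $|I|=3$, and $V\setminus\{v\}$ splits into three sets whose sums are the elements of $I$. None of these sets has size $2$, so their sizes are $1,1,4$. Thus $v=u+\sigma(J)$ with $u\in U\setminus V$, $J\subset K$, and $|J|=2$. In particular $s\le5$.

If $s=5$, then $V\setminus U=(U\setminus V)+\sigma(K)$ has sum zero, which is impossible. If $s\in\{3,4\}$, then $U\triangle V$ is a disjoint union of $s-2$ circuits. Together with $7-s$ pairs this gives $5\in\mathsf L(UV)$. If $s=2$, say $U\setminus V=\{u,u'\}$ and $V\setminus U=\{v,v'\}$, then $UV$ is the product of $uvJ$, $u'v'J$, and three pairs.
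\end{proof}

From now on let $r\in[4,7]$. Put $\gamma=3$ if $r\le6$, and $\gamma=4$ if $r=7$. Then
\[
r-3\le\gamma,\qquad\lfloor(r+1)/2\rfloor\le\gamma,\qquad2r+2<3(\gamma+2).
\]
The zero-sum subsets of a set $X\subset G$ form a binary linear code $\mathcal Z(X)$ of dimension $\nu=|X|-\dim\langle X\rangle$ (see \cite{PS} for such uses of codes in zero-sum theory). Suppose that its nonempty members all have at least $\gamma+2$ elements. Then Griesmer's bound \cite{Gr} states that $|X|-\nu\ge\sum_{i=0}^{\nu-1}(\lceil(\gamma+2)/2^i\rceil-1)$. The first summands are $4,2,1$ if $\gamma=3$, and $5,2,1$ if $\gamma=4$. Hence
\begin{equation}\label{gries}
\nu\le2,\quad\text{and $\nu=2$ implies that $r=\gamma+3$ and $\langle X\rangle=G$.}
\end{equation}

\begin{lemma}\label{sqfree}
If $C\subset G\setminus\{0\}$ has sum zero, then all distances of $\mathsf L(C)$ are less than $\gamma$.
\end{lemma}

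\begin{proof}
Let $C$ be a minimal counterexample. Let $U_1\cdots U_\ell$ and $V_1\cdots V_{\ell'}$ be factorizations of consecutive lengths with $\ell'\ge\ell+\gamma$. By minimality, the factorizations containing a given circuit either all have length at most $\ell$, or all have length at least $\ell'$. Disjoint circuits in $C$ are of the same type, because they occur in a common factorization. So no circuit in $C$ avoids both $V_1$ and $U_i$, and $C\setminus(V_1\cup U_i)$ is independent for all $i$. Averaging over $i$ gives $r\ge3(\ell'-1)(1-1/\ell)$, which is false for $\ell\ge3$. If $\ell=2$, then $3(\gamma+2)\le|C|\le2r+2$, which is false too.
\end{proof}

In the next two lemmas we assume that $B\in\mathcal B(G)$ has minimal length among the sequences for which $L=\mathsf L(B)$ is not controlled. Put $k=\min L\ge2$ and $m=\max L$. Clearly $0\nmid B$. Neither $d=r-1$ nor $d=m-k$ satisfies \eqref{d}, and $m\le k(r+1)/2$. Hence
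\begin{equation}\label{basic}
r-1\notin S_-\cap S_+,\qquad m\ge k+r,\qquad k\ge3.
\end{equation}
Furthermore,
\begin{equation}\label{irr}
\kappa(Z)>0\quad\text{for every proper nonempty subproduct $Z$ of a shortest factorization of $B$.}
\end{equation}
Indeed, otherwise the minima of $\mathsf L(Z)$ and $\mathsf L(Z^{-1}B)$ add up to $k$, and their maxima add up to $m$. One of these sets, say $L'$, then satisfies $\rho(L')\ge\rho(L)$ and $S_\pm(L')\subset S_\pm$. It is controlled, and hence so is $L$, a contradiction. Since $\kappa$ vanishes on products of pairs, \eqref{irr} shows that {\it every shortest factorization of $B$ consists of pairwise distinct circuits.}

\begin{lemma}\label{top}
$S_+\cap[1,\gamma-1]\ne\emptyset$.
\end{lemma}

\begin{proof}
Assume the contrary, so that $\kappa(Z)<\gamma$ implies $\kappa(Z)=0$. Let $E=\supp(B)$, call a circuit in $E$ {\it small} if it has at most $\gamma+1$ elements, and let $\mathcal S\subset\mathcal Z(E)$ be the span of the small circuits. To a zero-sum subsequence $Z$ of $B$ we attach the class $[Z]\in\mathcal Z(E)/\mathcal S$ of its set of elements of odd multiplicity. Viewed as sets of indices, two subsequences in the same class differ by a sum of pairs and small circuits. So by Lemma \ref{kappa}.1, the vanishing of $\kappa(Z)$ depends only on $[Z]$. By \eqref{irr}, applied to one and to two atoms, the $k\ge3$ atoms of a shortest factorization have distinct nonzero classes.

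Choose $X\subset E$ minimal such that $\mathcal Z(X)\to\mathcal Z(E)/\mathcal S$ is surjective. This map is injective, since an element of a nonempty member of the kernel could be deleted from $X$. Hence \eqref{gries} applies, and it gives $\nu=2$, $k=3$, $r=\gamma+3$, $\langle X\rangle=G$, and $|X|=\gamma+5$. Let $C_1,C_2,C_3$ be the nonempty members of $\mathcal Z(X)$. Their classes are those of the three atoms, so $\kappa(C_i)\ge\gamma$. The sets $X_i=X\setminus C_i$ partition $X$ and have at most three elements each. So we may assume that $|X_1|=r-4$ and $|X_2|=|X_3|=3$. In particular $|C_2|=|C_3|=\gamma+2$. We observe that

\smallskip
\centerline{$(*)$\quad no small circuit has two elements in $C_i$, for $i\in\{2,3\}$.}

\smallskip\noindent
Indeed, a small circuit occurs in a longest factorization. So otherwise $C_i$ divides a product of at most $\gamma+1$ atoms of a longest factorization, and $\kappa(C_i)\le\gamma-1$.

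Let $v\in E\setminus X$. As $X$ spans $G$, there is a $Z\in\mathcal S$ with $v\in Z\subset X\cup\{v\}$. Put $z_i=|Z\cap X_i|$, so that $z_1+z_2+z_3\ge2$. Since $C_i\triangle Z\notin\mathcal S$, we have $|C_i\triangle Z|\ge\gamma+2$ for all $i$. This means that
\[
z_1+|z_2-z_3|\le1\quad\text{and}\quad z_2+z_3\le z_1+8-r.
\]
If $z_1=1$, then $z_2=z_3=1$, contradicting $(*)$. Thus $z_1=0$, $r=6$, and $Z$ is a triangle with $z_2=z_3=1$. Suppose that there is a second element of $E\setminus X$, with triangle $Z'$. If $Z\cap Z'=\emptyset$, then $C_1\triangle Z\triangle Z'\notin\mathcal S$ has only four elements. Otherwise $Z\triangle Z'$ contradicts $(*)$. So $|E\setminus X|\le1$.

By \eqref{basic} we have $|B|\ge2m\ge2r+6$. If $E=X$, then $B=C_1C_2C_3$ has only $2r+4$ terms. So $E=X\cup\{v\}$, $r=6$, and $|B|\ge18$. The largest members of $\mathcal Z(E)$ are $C_1$, $C_2\triangle Z$, and $C_3\triangle Z$, with six elements each. Hence $B$ is their product, which is $E^2$. Now $Z\subset P$, and $1\in S_+$ by Lemma \ref{kappa}.2, a contradiction.
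\end{proof}

\begin{lemma}\label{bottom}
$S_-\cap[1,\gamma-1]\ne\emptyset$.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma \ref{sqfree}, $B$ is not squarefree, so in every shortest factorization some two atoms meet. Let $U,V$ be any two atoms of a shortest factorization, and put $t=t(U,V)=\max\mathsf L(UV)$. Since $\mathsf L(UV)-2\subset S_-$, we have $\mathsf L(UV)\cap[3,\gamma+1]=\emptyset$. In particular, both factors in \eqref{exch} are circuits. We begin with four assertions.

\smallskip\noindent
{\bf A1.} {\it If $U\cap V=\emptyset$, then $t=2$. Hence each circuit in $U\cup V$ has at least $|U|+|V|-r-1$ elements.}

This holds because $t\le(2r+2)/3<\gamma+2$.

\smallskip\noindent
{\bf A2.} {\it If $U\cap V\ne\emptyset$, then $r-1\le\gamma+2\le t\le\min\{|U|,|V|\}$. Moreover, $U\triangle V$ is partitioned into circuits $W_i$, each meeting $U$ and $V$, with $\sum(|W_i|-2)=|U|+|V|-2t\ge1$.}

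Apply Lemma \ref{kappa}.2 to $UV$. The resulting factorization contains a pair. No shortest factorization of $B$ does, so $t\ne2$. Hence each of its atoms uses a term of $U$ and a term of $V$, and A2 follows.

\smallskip\noindent
{\bf A3.} {\it Let $U$ be spanning and $|V|\ge r$. Then $|V|=r$, and there are $s\in\{1,3\}$ and $c,x_1,\ldots,x_s$ with
\[
U\setminus V=\{c,x_1,\ldots,x_s\},\qquad V\setminus U=\{c+x_1,\ldots,c+x_s\}.
\]
If $s=1$, then $t=r$. If $s=3$, then $t=r-1$, and we call $V$ a star.}

Let $v\in V\setminus U$. Since $v^{-1}IV$ is a circuit, we get $|V|=r$, $|I|=2$, and $I\subset U\setminus V$. So $U\cup V$ contains a triangle, and $U$ meets $V$ by A1. The $s$ elements of $V\setminus U$ are therefore the edges of a graph on the $s+1$ vertices $U\setminus V$. These two sets are independent and have the same sum. So the graph is a tree in which all degrees are odd, and $s$ is odd. Finally, $r-1\le t\le r-s+(2s+1)/3$ gives $s\le4$. This proves A3.

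\smallskip\noindent
{\bf A4.} {\it Let $r\ge6$ and $|U|=|V|=r$. Then $\langle U\rangle\ne\langle V\rangle$. Either $|U\triangle V|=4$, or $UV$ is a product of two circuits one of which is spanning.}

If the spans were equal, \eqref{exch} would give a circuit with more than $r$ elements in a hyperplane. If $U\cap V=\emptyset$, then by A1 all circuits in $U\cup V$ have at least $r-1=\gamma+2$ elements, contradicting \eqref{gries}. So by A2, $U\triangle V$ is a circuit of size $4$ or a union of two triangles. In the latter case one triangle has two elements in $U$, and we apply \eqref{exch} to it. This proves A4.

\smallskip\noindent
CASE 1: $t(U,V)\ge r$ for two atoms of some shortest factorization.

By A2 and A3 we may assume that $U$ is the only spanning atom and that $U\triangle V$ is a triangle. Then $r-2\in S_-$, and $\kappa(UV)=1\in S_+$ by \eqref{irr} and Lemma \ref{kappa}.1. Since $d=r-2$ violates \eqref{d}, we get $kr<2m\le|B|\le kr+1$. Hence $k$ is odd, $B$ is a product of pairs, and all atoms other than $U$ have $r$ elements. Fix $u\in U$. By A3, each of the $k$ atoms has an odd number of elements in $\{u\}\cup\{u+u'\mid u'\in U\setminus\{u\}\}$. But all multiplicities in $B$ are even, a contradiction.

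\smallskip
In the remaining cases, $t(U,V)=r-1$ whenever $U$ and $V$ meet. So $r=\gamma+3\in\{6,7\}$ and $\gamma\in S_-$. Call an atom of a shortest factorization {\it long} if it has at least $r$ elements, and {\it short} otherwise. By A2 the short atoms are pairwise disjoint. If a short atom $W$ meets a long atom $U$, then $|W|=r-1=t$, so every $W_i$ in A2 has exactly one element in $W$. Thus $W$ arises from $U$ by replacing disjoint subsets, called {\it blocks}, by their sums. If $|U|=r$, there is one block, of size $2$. If $|U|=r+1$, there is one block of size $3$, or there are two of size $2$.

\smallskip\noindent
{\bf A5.} {\it No shortest factorization satisfies both of the following conditions, where $\varepsilon$ is the sum of $|U|-r+1$ over its long atoms $U$.
\begin{enumerate}
\item[(i)] $|O|\ge3\varepsilon-2$.
\item[(ii)] Two atoms $U,V$ meet, and $U\triangle V$ is a triangle or is disjoint from $P$.
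\end{enumerate}}

Suppose that both hold. By (i) we have $\delta\ge\varepsilon$, so $2m=|B|-\delta\le k(r-1)$ and $\rho(L)\le1+\gamma/2$. Therefore $\gamma\notin S_+$, and in particular $1\notin S_+$. So $\kappa$ vanishes on products of pairs and triangles, while $\kappa(UV)\ge2$. By A2 and A3, it follows that $UV=TQ$, where $T$ is a product of pairs and at most one triangle, and $Q\subset U\triangle V$ is a circuit of size $4$. By (ii), $Q\cap P=\emptyset$.

In a longest factorization of $T^{-1}B$, consider the $j\le4$ atoms that meet $Q$, and write their product as $QQ'$. As $\kappa(T)=0$, we have $2\le\kappa(UV)\le j-1-\max\mathsf L(Q')$. So $j=4$, $Q'$ is an atom, and $\kappa(UV)=2$. None of the four atoms is a pair, whence $|Q'|\ge8$. Thus $r=7$ and $\gamma=4\in S_+$, a contradiction. This proves A5.

\smallskip\noindent
CASE 2: Some shortest factorization contains a spanning atom $U$.

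All other long atoms are stars. We first show that there is at most one star. Suppose that $V_1,V_2$ are two. No shortest factorization has two spanning atoms, so A4 gives $|V_1\setminus V_2|=2$ and $\langle V_1\rangle\ne\langle V_2\rangle$. The span of $V_i$ depends only on $U\setminus V_i$. Hence $V_1\setminus V_2$ consists of one element of $U$ and one edge, and the stars share two edges. So they have the same center $c$, with leaves $x_1,x_2,x_3$ and $x_1,x_2,x_4$, say. Let $Q=\{x_1,x_2,c+x_1,c+x_2\}$. Then $UV_2$ is the product of the circuits $U\triangle Q$ and $V_2\triangle Q$, and $(U\triangle Q)\triangle V_1$ is a triangle. This is CASE 1.

A short atom meeting a star shares $r-2\ge4$ elements with it, and so it meets $U$. Next we show that at most one short atom meets $U$. Suppose that $W,W'$ do. They are disjoint, and each has $r-2$ or $r-3$ elements in $U$. So one of them, say $W'$, has two blocks. If $U\subset W\cup W'$, then both these blocks lie in $W$. Otherwise $r=6$, both atoms have two blocks, and they miss just one element of $U$, so that each has a block inside the other. Either way $W\cup W'$ properly contains two disjoint triangles, contradicting A1.

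Thus, apart from $U$, at most one star $V$ and at most one short atom $W$ meet other atoms, and at least one of $V,W$ exists. Suppose that only one exists. Its symmetric difference with $U$ consists of elements occurring once in $B$. This set has seven elements for $V$, where $\varepsilon=3$, and at least four for $W$, where $\varepsilon=2$. This contradicts A5.

So both exist, say $U\setminus V=\{c,x_1,x_2,x_3\}$. Suppose that $V\cap W=\emptyset$. Then either $W\supset U\setminus V$, or $|W\cap U|=3$ and one of the two blocks of $W$ lies in $V$. In both cases $V\cup W$ contains a triangle, contradicting A1. So $W$ meets $V$, and $V\triangle W$ is a triangle. Since the blocks of $W$ in $U$ are disjoint, $W$ contains at most one of the elements $c+x_i$. After renumbering, we get $W=(U\cap V)\cup\{c+x_1,x_2+x_3\}$. Now $\varepsilon=3$, and the seven elements
\[
c,\quad x_1,\quad x_2,\quad x_3,\quad c+x_2,\quad c+x_3,\quad x_2+x_3
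\]
occur once in $B$. This contradicts A5.

\smallskip\noindent
CASE 3: No shortest factorization contains a spanning atom.

Let $U_1,\ldots,U_\varepsilon$ be the long atoms of a shortest factorization, where $\varepsilon\ge1$. By A4 they span distinct hyperplanes, and any two share $r-2$ elements. If $\varepsilon=1$, then (ii) holds with a triangle. Also $O\ne\emptyset$, because $U_1^{-1}B$ is squarefree and differs from $U_1$. So $\varepsilon\ge2$ by A5.

Suppose that all intersections $U_i\cap U_j$ with $i\ne j$ equal one set $K$. Only three hyperplanes contain $K$, so $\varepsilon\le3$. A short atom meeting some $U_i$ meets $K$, and therefore lies in $\langle U_1\rangle\cap\langle U_2\rangle=\langle K\rangle$. Hence the $2\varepsilon$ elements of the sets $U_i\setminus K$ occur once in $B$. If $\varepsilon=3$, their sum is $\sigma(K)\ne0$, and so $|O|\ge7$. Again A5 is contradicted.

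So we may assume that $|U_1\cap U_2\cap U_3|=r-2-p$ with $p\ge1$. Each of these three atoms has $2-p$ elements lying in neither of the other two. If $p=2$, then $U_2\triangle U_3\subsetneq U_1$, which is impossible. So $p=1$, and $X=U_1\cup U_2\cup U_3$ has $r+3$ elements and spans $G$. Therefore $U_1,U_2,U_3$ form a basis of $\mathcal Z(X)$. The set $Z=U_1\triangle U_2\triangle U_3$ is a circuit, because every other nonempty member of $\mathcal Z(X)$ has an element lying in exactly two of the $U_i$. As $U_1U_2U_3$ is the product of $Z$ and $r$ pairs, we get $r-2\in S_-$. Since $\rho(L)\le r/2$, it follows that $r-2\notin S_+$.

On the other hand, $\kappa(U_1U_2)\in\{1,2\}$ by \eqref{irr} and Lemma \ref{kappa}.1, so $2\in S_+$. Hence $r=7$, and $S_+\cap[1,6]$ contains no odd number. Now $4\in S_-\cap S_+$ forces $6k<2m\le6k+\varepsilon-\delta$. So more than $\delta$ atoms have length $7$. Since six elements of $U_1$ lie in $P$, this contradicts Lemma \ref{kappa}.3.
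\end{proof}

\begin{proof}[Proof of Proposition \ref{el2}]
Lemma \ref{eight} settles $r\ge8$. Let $r\in[4,7]$, suppose that there is an uncontrolled set, and let $B$ be as above. By Lemmas \ref{top} and \ref{bottom}, both $S_-$ and $S_+$ meet $[1,\gamma-1]$. If $r\in\{5,7\}$, then every element of $[1,\gamma-1]$ divides $r-1$, contradicting \eqref{basic}.

Let $r\in\{4,6\}$. Then $2$ and $r-2$ lie in $S_-\cap S_+$. So $\rho(L)>r/2$, that is, $|B|=2m+\delta\ge kr+2+\delta$. Hence a shortest factorization contains at least $\delta+2$ spanning circuits. By Lemma \ref{two}, $S_-\cap[1,r-1]$ contains an odd number. Since $|O|\le3\delta$, one of the spanning circuits has at most two elements outside $P$. So by Lemma \ref{kappa}.3, $S_+\cap[1,r-1]$ contains an odd number too. Thus $r-1\in S_-\cap S_+$, contradicting \eqref{basic}.
\end{proof}

It remains to treat the generic case. We follow the proof of \cite[Proposition 3.13]{GS}, which Zhong's description of $\Delta^*(G)$ allows us to shorten.

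\begin{proposition}\label{generic}
Let $G$ be a finite abelian group of exponent $e=n_r\ge4$, not isomorphic to $C_4$. Then $\mathcal L(G)$ contains an uncontrolled set.
\end{proposition}

\begin{proof}
Assume the contrary. By Lemma \ref{special}, $G$ is neither $C_2\oplus C_4$ nor $C_5^2$. Let $A$ control $\{2,2+d\}$, and let $G_1=\supp(A)$. Every element of $\mathcal B(G_1)$ divides a power of $A$, so $d$ divides $\min\Delta(G_1)\in\Delta^*(G)$. By Proposition \ref{known}.3, this applies to all $d\in[1,e-2]$ and to $d_0=\sum_{i=1}^r\lfloor n_i/2\rfloor-1\ge r$. Proposition \ref{known}.4 now gives $d_0\le e-2$. For $e=4$ this leaves only excluded groups, so $e\ge5$. Let $q$ be as in Proposition \ref{known}.4.

If $q\ge2$, then $d_0\le e-2$ forces $G\cong C_e^2$ with $e$ odd, whence $e\ge7$. But $e-4$ divides no element of $[1,(e-3)/2]\cup\{e-3,e-2\}\supset\Delta^*(G)$.

Let $q=1$. If $e=5$, then $r=1$. If $e\ge6$, then $d_0\le e-2$ gives $r-1\le\lceil e/2\rceil-1\le e-4$. In both cases $\Delta^*(G)\subset[1,e-4]\cup\{e-2\}$, and $e-3$ divides no element of this set.
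\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
If $G$ is infinite or embeds in $C_4$, $C_2^3$, or $C_3^2$, then $n=1$ works by \cite[Theorem 1.1]{GS}. For the other groups we pass to $\mathcal B(G)$ by Proposition \ref{2.1}. By Lemma \ref{special} and Propositions \ref{el2} and \ref{generic}, all sets of lengths are controlled precisely when $G\cong C_2^r$ with $r\in[4,7]$. Both assertions now follow from Proposition \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
It suffices to find an $L\in\mathcal L(G)$ with $kL\notin\mathcal L(G)$ for all large $k$, since the last set $jL$ lying in $\mathcal L(G)$ is then as required. By Theorem \ref{1.1} and \cite[Theorem 1.1]{GS}, we may assume that $G=C_2^r$ with $r\in[4,7]$. Let $U$ be a spanning circuit, $x,x'\in U$ distinct, $v=x+x'$, and $T=\{x,x',v\}$. The only circuits in $U\cup\{v\}$ containing $v$ are $T$ and $U\triangle T$. Hence
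\[
L=\mathsf L\big(U^3(U\triangle T)\big)=\{4,r+2,r+3,2r+1\}.
\]
Suppose that $kL=\mathsf L(0^yB)$ with $0\nmid B$. Then $|B|\ge2((2r+1)k-y)\ge r(4k-y)+2k$. So a shortest factorization contains at least $2k$ spanning circuits, and for large $k$ one of them is repeated. The first distance of $kL$ is $r-2$. Under these two conditions, \cite[Lemma 3.11]{GS} states that $\supp(B)$ consists of the repeated circuit and one sum of two of its elements. So we may assume that $U^2\mid B$ and $\supp(B)=U\cup\{v\}$.

If $v^2\mid B$, then $1\in S_+(kL)$ by Lemma \ref{kappa}.2, which is false. Otherwise every factorization of $B$ consists of $T$ or $U\triangle T$ together with atoms over $U$. So $kL$ meets at most two residue classes modulo $r-1$. For $k\ge2$ it meets at least three, a contradiction.
\end{proof}

\end{document}
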